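\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypo}[theorem]{Assumptions}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bn}{\mathbf n}
\newcommand{\dt}{\partial_t}
\newcommand{\zmin}{\zeta_{\min}}
\newcommand{\zmax}{\zeta_{\max}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\dv}{div}

\title[Delayed minimizing movements and the harmonic map heat flow]{From delayed minimizing movements to the harmonic map heat flow: any dimension, any closed target, and sharp rates}
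\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In adhesion models of cell motility, the position minimizes at each time an elastic energy that remembers the past over a time scale $\e$. Mili\v si\'c proved that, for maps from an interval into a sphere, these delayed minimizing movements converge to the harmonic map heat flow as $\e\to0$. We prove existence, and global convergence along subsequences, in every dimension, for every closed target manifold, and with merely measurable chemical rates. The main tool is a weak closure theorem for stationary maps whose tension is bounded only in $L^2$. It also gives the convergence of the classical minimizing movement scheme for arbitrary closed targets. We then obtain the optimal rates: $\sqrt\e$ in one dimension for data of finite energy, and $\e$ in the uniform norm, in any dimension, as long as the limit flow is smooth. A three-dimensional example shows that in general the whole family does not converge.
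\end{abstract}

\maketitle

\section{Introduction}

A crawling cell holds on to its substrate through protein bonds that keep forming and breaking. In the Filament Based Lamellipodium Model \cite{OSS}, a bond is a spring anchored where the filament was when the bond formed. Friction arises formally when the lifetime $\e$ of the bonds goes to zero. Mili\v si\'c and Oelz justified this limit for one binding site \cite{MO1} and for a linear diffusion \cite{MO2}.

The closest work to ours is \cite{Mi}, where Mili\v si\'c treats maps from an interval into a sphere. He assumes Lipschitz rates and an initial age distribution of bounded variation, and proves uniform convergence to the harmonic map heat flow, without a rate. Later papers deal with asymptotic expansions and fat tails for one site \cite{AM}, with a penalized fourth order equation on an interval \cite{MS}, and with non-overlapping constraints \cite{BM}. We know of no result on the manifold-valued problem in several dimensions, and of no error estimate for it.

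Without delay, global weak solutions for any closed target were built by Chen and Struwe through penalization \cite{CS}. Time discretization by minimizers, also called the discrete Morse flow (see e.g.\ \cite{HHK}), is known to converge for spheres and other homogeneous targets \cite{BCGS,SSW,WWZ}, where symmetry puts the equation in divergence form. It also converges for nonpositively curved targets, by convexity \cite{May} (see also \cite{LSSW}). Neither structure is available for a general target.

The analysis of \cite{Mi} relies on the embedding $H^1(0,1)\subset C^0$, which yields uniqueness and a bound on the time derivative of the position. In higher dimension, minimizers need be neither unique nor continuous, and we never differentiate the position in time. Compactness and the limit of the delay term are read off the dissipation. The real difficulty is the term that is quadratic in the gradient. Each time slice is a stationary map whose tension is controlled in $L^2$ only, and this norm is supercritical above dimension four. We show that the equation nevertheless passes to weak limits (Theorem \ref{thm.closure}). Such compactness is known for stationary harmonic maps \cite{Be,Lin} and in dimension two \cite{FMS}. The related theory of approximate harmonic maps covers tensions in subcritical Lebesgue or Morrey spaces \cite{Mo1,NV}, and $L^2$ tensions in dimensions three and four \cite{Mo2}.

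We now describe the problem. Let $\Omega\subset\R^m$, $m\ge1$, be a smooth bounded domain, and let $N\subset\R^d$ be a smooth compact submanifold without boundary. Set $\cA:=H^1(\Omega;N)$ and $E(w):=\frac12\int_\Omega|\nabla w|^2$. A \emph{solution} of the delayed problem is a measurable map $z_\e:\R\to L^2(\Omega;N)$ that equals a given past $z_p$ for $t<0$ and satisfies, for every $t\ge0$,
\begin{equation}\label{eq.min}
z_\e(t)\in\argmin_{w\in\cA}\cE_t(w),\qquad
\cE_t(w):=E(w)+\frac1{2\e}\int_\Omega\int_0^\infty|w(x)-z_\e(x,t-\e a)|^2\rho_\e(x,a,t)\,da\,dx .
\end{equation}
The density of bonds of age $a$ solves
\begin{equation}\label{eq.rho}
(\e\dt+\partial_a+\zeta_\e)\rho_\e=0,\qquad
\rho_\e|_{a=0}=b_\e:=\beta_\e(1-\mu_\e),\qquad \rho_\e|_{t=0}=\rho_I,
\end{equation}
where $\mu_\e:=\int_0^\infty\rho_\e\,da$. Let $\rho_0$ solve the first two equations with $\e=0$, and let $\mu_{1,0}:=\int_0^\infty a\rho_0\,da$. The limit problem is
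\begin{equation}\label{eq.flow}
\mu_{1,0}\dt z_0-\Delta z_0+A(z_0,\nabla z_0)=0,\qquad
\partial_\nu z_0=0\ \text{on }\partial\Omega,\qquad z_0(0)=z_I:=z_p(0).
\end{equation}
Here $A$ is the second fundamental form term, which equals $-|\nabla z|^2z$ on the sphere. With $\delta_\e:=\|\zeta_\e-\zeta_0\|_\infty+\|\beta_\e-\beta_0\|_\infty$, our results are the following.
\begin{itemize}
\item For all $m$, $N$ and $\e$, problem \eqref{eq.min} has a solution. As $\e\to0$, solutions converge along subsequences to a global weak solution of \eqref{eq.flow} that satisfies the energy inequality (Theorems \ref{thm.exist} and \ref{thm.main}). The rates need only be measurable.
\item If $m=1$, under hypotheses weaker than those of \cite{Mi}, the error in $L^\infty_tL^2_x\cap L^2_tH^1_x$ is $O(\sqrt\e+\delta_\e)$ (Theorem \ref{thm.1d}).
\item For any $m$, on every time interval where the flow is smooth, $z_\e$ is unique for small $\e$ and the uniform error is $O(\e+\delta_\e)$ (Theorem \ref{thm.smooth}). Both powers of $\e$ are optimal (Proposition \ref{prop.sharp}).
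\item For $m=3$ and $N=\mathbb S^3$, there are data for which no family of solutions converges (Theorem \ref{thm.counter}). Subsequences are thus necessary in the first statement.
\end{itemize}
We do not prove partial regularity of the weak limits. Nor do we decide whether, for smooth data, the whole family converges beyond the first singular time.

Section \ref{sec.hyp} fixes notations and hypotheses. Section \ref{sec.exist} constructs solutions and gives the uniform estimates. The closure theorem is proved in Section \ref{sec.closure} and applied in Section \ref{sec.conv}. Section \ref{sec.rate} contains the error estimates and Section \ref{sec.counter} the counterexample.

\section{Notations and hypotheses}\label{sec.hyp}

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$. Positive constants $c,C$ may depend on the data and on a final time $T$, but not on $\e\in(0,1]$.

Let $P$ be the nearest point projection onto $N$, defined near $N$. For $p\in N$, $\Pi(p):=DP(p)$ is the orthogonal projection onto $T_pN$. We set $A(u,\nabla u):=\sum_iD^2P(u)(\partial_iu,\partial_iu)$, which is normal to $N$ when $u\in\cA$. Since $N$ is smooth and compact,
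\begin{equation}\label{eq.geom}
|(I-\Pi(p))(p-q)|\le C|p-q|^2\qquad\text{for all }p,q\in N .
\end{equation}
For $u\in\cA$ and $\varphi\in H^1\cap L^\infty(\Omega;\R^d)$ we put
\[
\cT(u)[\varphi]:=\int_\Omega\nabla u:\nabla(\Pi(u)\varphi)=\int_\Omega\nabla u:\nabla\varphi+A(u,\nabla u)\cdot\varphi .
\]
A \emph{weak solution} of \eqref{eq.flow} on $[0,T]$ is an $N$-valued $z_0\in L^\infty_tH^1_x\cap H^1_tL^2_x$ with $z_0(0)=z_I$ such that, for a.e.\ $t$, one has $\int_\Omega\mu_{1,0}\dt z_0\cdot\varphi+\cT(z_0)[\varphi]=0$ for all such $\varphi$.

For a bounded function $g(x,t)$ we define
\[
\cM g:=\int_0^\infty g(x,t-\e a)\rho_\e\,da,\qquad
\cZ g:=\int_0^\infty g(x,t-\e a)\zeta_\e\rho_\e\,da,\qquad
\cL g:=\frac{\mu_\e g-\cM g}{\e}.
\]
The elongation is $U_\e(x,a,t):=(z_\e(x,t)-z_\e(x,t-\e a))/\e$, so that $\cL z_\e=\int_0^\infty\rho_\e U_\e\,da$.

\begin{hypo}\label{h.rates}
For $\e\ge0$, the rates $\zeta_\e(x,a,t)$ and $\beta_\e(x,t)$ are Borel functions with $0<\zmin\le\zeta_\e\le\zmax$ and $0<\beta_{\min}\le\beta_\e\le\beta_{\max}$. They converge a.e.\ to $\zeta_0$ and $\beta_0$ as $\e\to0$.
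\end{hypo}

\begin{hypo}\label{h.init}
One has $0\le\rho_I(x,a)\le\bar\rho(a)$, where $\bar\rho$ is bounded and $\int_0^\infty(1+a)\bar\rho\,da<\infty$. Moreover $0<\underline\mu\le\int_0^\infty\rho_I\,da\le1$ for some constant $\underline\mu$.
\end{hypo}

\begin{hypo}\label{h.past}
The past $z_p$ is Lipschitz from $(-\infty,0]$ to $L^2(\Omega;N)$, and $z_I\in\cA$.
\end{hypo}

These three assumptions hold throughout. The next one is used only for error estimates.

\begin{hypo}\label{h.lip}
The rates $\zeta_0$ and $\beta_0$ are Lipschitz in $t$, uniformly in $(x,a)$, and $\delta_\e\to0$.
\end{hypo}

All four are satisfied in the setting of \cite{Mi}, where the uniform lower bound $\underline\mu$ is also used. The limit density is explicit:
\begin{equation}\label{eq.rho0}
\rho_0=\frac{\beta_0S}{1+\beta_0\int_0^\infty S\,da},\qquad S(x,a,t):=\exp\Big(-\int_0^a\zeta_0(x,s,t)\,ds\Big).
\end{equation}
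In particular $c\le\mu_{1,0}\le C$. We set $\gamma:=\zmin/2$.

\section{Existence of minimizers and \emph{a priori} estimates}\label{sec.exist}

\subsection{Bounds on the density of bonds}

Along characteristics, \eqref{eq.rho} reads
\begin{equation}\label{eq.char}
\rho_\e(x,a,t)=\exp\Big(-\int_{(a-t/\e)_+}^a\zeta_\e(x,s,t-\e(a-s))\,ds\Big)\times
\begin{cases}b_\e(x,t-\e a),&a<t/\e,\\ \rho_I(x,a-t/\e),&a>t/\e.\end{cases}
\end{equation}
This is a linear Volterra equation for $\mu_\e$, and it has a unique solution. Changing variables to $s=t-\e a$, we get for every bounded $g$
\begin{equation}\label{eq.M}
\e\,\dt\cM g=b_\e g-\cZ g .
\end{equation}
So $\cM g$ is Lipschitz in time with values in $L^\infty(\Omega)$.

\begin{lemma}\label{lem.rho}
One has $0\le\rho_\e\le C$, $c\le\mu_\e\le1$, $\int_0^\infty a\rho_\e\,da\le C$ and $b_\e\ge c\min(1,t/\e)$. Moreover $\rho_\e\ge c$ when $a\le1$ and $t\ge2\e$.
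\end{lemma}

\begin{proof}
By \eqref{eq.M}, $n:=1-\mu_\e$ solves $\e\dt n+\beta_\e n=\cZ1$. By \eqref{eq.char}, $\cZ1$ is a nonnegative source plus a Volterra operator with nonnegative kernel applied to $n$. Since $n(0)\ge0$, Picard iteration gives $n\ge0$, and so $\rho_\e\ge0$. It follows that
\[
\e\dt n\ge\zmin(1-n)-\beta_{\max}n,\qquad \e\dt\mu_\e\ge\beta_{\min}(1-\mu_\e)-\zmax\mu_\e .
\]
These inequalities give the lower bounds on $b_\e$ and $\mu_\e$. The other bounds follow from \eqref{eq.char}.
\end{proof}

\subsection{Existence of $z_\e$ and dissipation}

Here $\e$ is fixed. We need a relaxed notion of history, in which $|z|^2$ is replaced by an independent function $q$. Given bounded functions $z,q$ on $\Omega\times\R$ and $w\in\cA$, we set $\ell_w:=|w|^2-2w\cdot z+q$ and
\[
\cE_t(w):=E(w)+\frac1{2\e}\int_\Omega\cM\ell_w(t),\qquad
D_t(w):=\frac1{2\e^2}\int_\Omega\cZ\ell_w(t),\qquad V(t):=\min_\cA\cE_t .
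\]
The minimum is attained, by the direct method. For $z=z_\e$ and $q=|z_\e|^2$ we recover \eqref{eq.min}.

The maps $\cM1$, $\cM z$ and $\cM q$ are Lipschitz from $\R_+$ to $L^2(\Omega)$. So $V$ is Lipschitz and, by \eqref{eq.M}, for a.e.\ $t$ and all $w$ simultaneously, $s\mapsto\cE_s(w)$ has at $s=t$ the derivative
\[
\dot\cE_t(w):=\frac1{2\e^2}\int_\Omega b_\e\ell_w(t)-D_t(w).
\]
If $w$ minimizes $\cE_t$, then the nonnegative function $s\mapsto\cE_s(w)-V(s)$ vanishes at $s=t$. Therefore
\begin{equation}\label{eq.envelope}
\text{for a.e.\ }t,\qquad V'(t)=\dot\cE_t(w)\quad\text{for every minimizer $w$ of }\cE_t .
\end{equation}

\begin{theorem}\label{thm.exist}
For every $\e>0$, problem \eqref{eq.min} has a solution. Every solution satisfies, for all $t\ge0$,
\begin{equation}\label{eq.energy}
E(z_\e(t))+\frac\e2\int_\Omega\int_0^\infty\rho_\e|U_\e|^2(t)+\frac12\int_0^t\int_\Omega\int_0^\infty\zeta_\e\rho_\e|U_\e|^2=\min_\cA\cE_0 .
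\end{equation}
The right-hand side is at most $C$, and at most $E(z_I)+o(1)$ as $\e\to0$.
\end{theorem}

\begin{proof}
For a solution, $\ell_{z_\e(t)}(t)=0$, so \eqref{eq.envelope} integrates to \eqref{eq.energy}. Moreover
\begin{equation}\label{eq.E0}
\cE_0(z_I)-E(z_I)\le C\int_0^\infty\min(\e a^2,\e^{-1})\,\bar\rho\,da .
\end{equation}
Since $\min(\e a^2,\e^{-1})\le a$, this is bounded and tends to zero.

To prove existence, let $h>0$ and $z^h:=z_p$ for $t<0$. On $[nh,(n+1)h)$, let $z^h$ be a fixed minimizer of $\cE^h_{nh}$, where the superscript refers to the history $(z^h,|z^h|^2)$. Inside each interval, $\cE^h_t(z^h(t))$ has derivative $-D^h_t(z^h(t))\le0$, and at the nodes it can only decrease. Hence
\begin{equation}\label{eq.disc}
\cE^h_t(z^h(t))\le V^h(0)-\int_0^tD^h_s(z^h(s))\,ds,\qquad \cE^h_t(z^h(t))\le V^h(t)+C_\e h .
\end{equation}
In particular $z^h$ and $|z^h|^2$ are bounded in $L^\infty(\R_+;H^1)$. Along a subsequence they converge weakly-$*$ to some $z$ and $q\ge|z|^2$. Symbols without superscript now refer to the history $(z,q)$.

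By Rellich's theorem, the integrals of $z^h$ and $|z^h|^2$ over bounded time intervals converge strongly in $L^2(\Omega)$. Approximate the kernels of $\cM$ and $\cZ$ by step functions of $s=t-\e a$. We find that $\cM z^h(t)$, $\cZ z^h(t)$, $\cM|z^h|^2(t)$ and $\cZ|z^h|^2(t)$ converge strongly in $L^2(\Omega)$ for each $t$. So $\cE^h_t-\cE_t$ and $D^h_t-D_t$ tend to zero uniformly on $\cA$.

By \eqref{eq.disc}, $z^h(t)$ is then a minimizing sequence for $\cE_t$. It is precompact in $L^2$, and its cluster points are minimizers. By \eqref{eq.envelope}, $\dot\cE_t(z^h(t))\to V'(t)$ for a.e.\ $t$. Dominated convergence gives, for every $T$,
\[
V(T)-V(0)=\frac1{\e^2}\int_0^T\int_\Omega b_\e(q-|z|^2)-\lim_{h\to0}\int_0^TD^h_t(z^h(t))\,dt .
\]
On the other hand, \eqref{eq.disc} gives $V(T)-V(0)\le-\lim\int_0^TD^h_t(z^h(t))\,dt$. Since $b_\e>0$ for $t>0$, we get $q=|z|^2$. So $z^h\to z$ strongly in $L^2(\Omega\times(0,T))$, and $z(t)$ minimizes $\cE_t$ for a.e.\ $t$. At the remaining times we redefine $z(t)$ to be a minimizer, which does not change any $\cE_t$.
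\end{proof}

This way of recovering strong convergence is in the spirit of the treatment of cyclically monotone differential inclusions in \cite{BCC}.

\subsection{Compactness in time}

\begin{proposition}\label{prop.time}
There is a map $\tilde z_\e$, bounded in $L^\infty(\R_+;H^1)$ and equal to $z_p$ for $t\le0$, such that
\[
\|\dt\tilde z_\e\|_{L^2(\Omega\times\R_+)}\le C,\qquad
\|z_\e-\tilde z_\e\|_{L^2(\Omega\times\R_+)}\le C\e,\qquad
\sup_t\|z_\e(t)-\tilde z_\e(t)\|\le C\sqrt\e .
\]
Consequently, for all $a>0$ and $t\ge 0$,
\begin{equation}\label{eq.U}
\|U_\e(\cdot,a,\cdot)\|_{L^2(\Omega\times(0,T))}\le C(1+a),\qquad \|U_\e(\cdot,a,t)\|\le C(1+a)/\sqrt\e .
\end{equation}
\end{proposition}

\begin{proof}
For $t\ge2\e$, set $\tilde z_\e(t):=\int_0^12(1-a)z_\e(t-\e a)\,da$. Then
\[
\dt\tilde z_\e=2\int_0^1U_\e\,da,\qquad z_\e-\tilde z_\e=2\e\int_0^1(1-a)U_\e\,da .
\]
Since $\rho_\e\ge c$ in this range, the three bounds on $[2\e,\infty)$ follow from \eqref{eq.energy}.

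For $0\le t\le2\e$, one has $\rho_\e(x,a+t/\e,t)\ge c\rho_I(x,a)$. So \eqref{eq.energy} gives $\iint\rho_I|z_\e(t)-z_p(-\e a)|^2\le C\e$. By \eqref{eq.E0}, the same holds with $z_I$ in place of $z_\e(t)$. Hence $\underline\mu\|z_\e(t)-z_I\|^2\le C\e$. It now suffices to take $\tilde z_\e$ affine on $[0,2\e]$, joining $z_I$ to $\tilde z_\e(2\e)$.

Finally, \eqref{eq.U} follows from
\[
\e U_\e=(z_\e-\tilde z_\e)(t)-(z_\e-\tilde z_\e)(t-\e a)+\int_{t-\e a}^t\dt\tilde z_\e\,ds.\qedhere
\]
\end{proof}

\subsection{Euler--Lagrange equations}

We say that $u\in\cA$ is \emph{stationary with force} $f\in L^2(\Omega;\R^d)$ if
\begin{gather}
\cT(u)[\varphi]+\int_\Omega f\cdot\varphi=0,\label{eq.outer}\\
\int_\Omega\partial_iu\cdot\partial_lu\,\partial_i\xi^l-\tfrac12|\nabla u|^2\dv\xi+f\cdot\xi^l\partial_lu=0,\label{eq.inner}
\end{gather}
for all $\varphi\in H^1\cap L^\infty$ and all smooth vector fields $\xi$ on $\overline\Omega$ that are tangent to $\partial\Omega$. Repeated indices are summed.

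In \eqref{eq.min}, use the competitors $P(z_\e(t)+s\varphi)$ and $z_\e(t)\circ\Phi_s$, where $\Phi_s$ is the flow of $\xi$. This shows that, for every $t\ge 0$, $z_\e(t)$ is stationary with force $\Pi(z_\e)\cL z_\e(t)$. In this case \eqref{eq.outer} is the weak form, with Neumann condition, of
\begin{equation}\label{eq.EL}
\cL z_\e-\Delta z_\e=\bn_\e:=(I-\Pi(z_\e))\cL z_\e-A(z_\e,\nabla z_\e).
\end{equation}
The field $\bn_\e$ is normal to $N$ at $z_\e$. By \eqref{eq.geom},
\begin{equation}\label{eq.n}
|\bn_\e|\le C\Big(|\nabla z_\e|^2+\e\int_0^\infty\rho_\e|U_\e|^2\,da\Big).
\end{equation}

\section{Weak limits of stationary maps}\label{sec.closure}

Our goal is to show that \eqref{eq.outer} passes to weak limits. The monotonicity formula, moving frames and Hardy--BMO duality are combined as in \cite{Be,FMS}. The additional step is Lemma \ref{lem.tri}, which replaces the BMO bound on $u$ that an $L^2$ force does not provide. Until Theorem \ref{thm.closure}, we assume $m\ge2$.

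\subsection{Localization and monotonicity}

Near a boundary point, take coordinates in which $y_m$ is the distance to $\partial\Omega$ and the other coordinates are constant along normals. The energy density becomes $\frac12G^{ij}\partial_iu\cdot\partial_ju$, with $G$ smooth and symmetric, $G^{im}=0$ for $i<m$, and $G(0)=I$. Multiply $f$ by the Jacobian, and extend $u$, $f$ and $G$ evenly in $y_m$. Near an interior point, simply take $G=I$. In both cases we obtain a small ball $B$ on which $G$ is Lipschitz, $\frac14I\le G\le4I$, and
\begin{gather}
\nu_{u,f}(\varphi):=\int_BG^{ij}\partial_iu\cdot\partial_j(\Pi(u)\varphi)+f\cdot\varphi=0,\label{eq.L1}\\
\Big|\int_BG^{ij}\partial_iu\cdot\partial_lu\,\partial_j\xi^l-\tfrac12G^{ij}\partial_iu\cdot\partial_ju\,\dv\xi\Big|\le C\int_B|\xi|\big(|\nabla u|^2+|f||\nabla u|\big),\label{eq.L2}
\end{gather}
for all $\varphi\in H^1_0\cap L^\infty(B)$ and $\xi\in C_c^\infty(B;\R^m)$. To see this at the boundary, split $\varphi$ and $\xi$ into a part that is symmetric under the reflection and an antisymmetric part. The symmetric parts are admissible in \eqref{eq.outer} and \eqref{eq.inner}. The antisymmetric parts give odd integrands.

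Below, $B_r=B_r(x_0)$ is a ball with $B_{7r}\subset B$ and $r\le r_0$, where $r_0$ is a small constant. We write $\Theta(x,s):=s^{2-m}\int_{B_s(x)}|\nabla u|^2$.

\begin{lemma}\label{lem.mono}
If \eqref{eq.L2} holds, then for $x\in B_{2r}$ and $0<s\le4r$,
\[
\Theta(x,s)^{1/2}\le C\,\Theta(x,4r)^{1/2}+C\int_s^{4r}\tau^{1-m/2}\|f\|_{L^2(B_\tau(x))}\,d\tau .
\]
\end{lemma}

\begin{proof}
Only $s\le r$ needs a proof. Make an affine change of variables so that $x=0$ and $G(0)=I$, and put $J(\tau):=\int_{B_\tau(0)}|\nabla u|^2$. In \eqref{eq.L2} take $\xi=\chi(|y|)y$, with $\chi$ tending to the indicator of $[0,\tau]$. We use $|G-I|\le C|y|$ and drop the nonnegative term containing the radial derivative. For a.e.\ $\tau$ this gives
\[
(1+C\tau)\tau J'\ge(m-2-C\tau)J-C\tau\|f\|_{L^2(B_\tau(0))}J^{1/2}.
\]
Hence $\big(e^{C\tau}(\tau^{2-m}J)^{1/2}\big)'\ge-C\tau^{1-m/2}\|f\|_{L^2(B_\tau(0))}$. We integrate from $2s$ to $2r$. The claim follows because, in the original variables, $B_\tau(0)$ is an ellipsoid lying between $B_{\tau/2}(x)$ and $B_{2\tau}(x)$.
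\end{proof}

\subsection{A compensated estimate}

We use the div-curl theorem \cite{CLMS} together with Hardy--BMO duality \cite{FS}, in the following form. Let $F\in L^2(\R^m;\R^m)$ be divergence free, let $g\in H^1\cap L^\infty$ have compact support, and let $v\in{\rm BMO}$ with $\nabla v\in L^2$. Then
\begin{equation}\label{eq.CLMS}
\Big|\int gF\cdot\nabla v\Big|\le C\|F\|_{L^2}\|\nabla g\|_{L^2}\|v\|_{\rm BMO}.
\end{equation}
Indeed, for bounded $v$ the integral equals $-\int vF\cdot\nabla g$, and the general case follows by truncation.

\begin{lemma}\label{lem.tri}
Assume \eqref{eq.L2}, and set $\Lambda:=\int_{B_{6r}}|\nabla u|^2+|f|^2$. Let $F\in L^2(\R^m;\R^m)$ be divergence free and let $g\in H^1_0\cap L^\infty(B_r)$. Then
\[
\Big|\int gF\cdot\nabla u\Big|\le C\|F\|_{L^2}\,\Lambda^{1/2}\big(r^{1-m/2}\|\nabla g\|_{L^2}+r\|g\|_\infty\big).
\]
\end{lemma}

\begin{proof}
We may assume $\Lambda>0$. Put $\lambda^2:=r^{2-m}\Lambda$. For $x\in B_{2r}$ let
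\[
s_x:=\sup\Big\{0<s\le4r:\ \int_{B_s(x)}|f|^2>\Lambda r^{-m}s^{m-2}\Big\},\qquad\sup\emptyset:=0 .
\]
If $r_0^2\le5^{2-m}$, then $s_x\le r/5$. By Lemma \ref{lem.mono},
\begin{equation}\label{eq.stop}
\Theta(x,s)\le C\lambda^2\qquad\text{for }s_x<s\le4r .
\end{equation}
The set $\mathcal B:=\{x\in B_{2r}:s_x>0\}$ is open. By Vitali's lemma there are disjoint balls $B_{s_i}(x_i)$, with $s_i=s_{x_i}$, such that the balls $B_{5s_i}(x_i)$ cover $\mathcal B$. Using \eqref{eq.stop} and then the definition of $s_i$, we get
\begin{equation}\label{eq.bad}
\int_{\mathcal B}|\nabla u|^2\le C\lambda^2\sum_is_i^{m-2}\le Cr^2\sum_i\int_{B_{s_i}(x_i)}|f|^2\le Cr^2\Lambda .
\end{equation}
Let $X:=\mathbf 1_{B_{2r}\setminus\mathcal B}\nabla u$ and $Y:=\mathbf 1_{\mathcal B}\nabla u$. Every ball of $\R^m$ satisfies $\int_{B_s(y)}|X|^2\le C\lambda^2s^{m-2}$. For $s\le2r$, this follows from \eqref{eq.stop} applied at a point of $B_s(y)\cap B_{2r}\setminus\mathcal B$, if there is one. For $s>2r$ it is trivial.

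Let $\mathbb Q=\nabla\Delta^{-1}\dv$ be the $L^2(\R^m)$ projection onto gradients, and write $\mathbb QX=\nabla v$. Fix a ball $B_s(y)$. The part of $X$ inside $B_{2s}(y)$ contributes at most $C\lambda s^{m/2-1}$ to $\|\nabla v\|_{L^2(B_s(y))}$. The remaining part contributes, pointwise on $B_s(y)$, at most
\[
C\sum_{j\ge1}(2^js)^{-m}\int_{B_{2^{j+1}s}(y)}|X|\le C\lambda/s .
\]
So $\int_{B_s(y)}|\nabla v|^2\le C\lambda^2s^{m-2}$, and Poincar\'e's inequality gives $\|v\|_{\rm BMO}\le C\lambda$.

The field $H:=\nabla u-\nabla v-\mathbb QY$ is curl free and divergence free in $B_{2r}$. It is therefore harmonic there, and $|H|\le Cr^{-m/2}\Lambda^{1/2}$ on $B_r$. Now insert $\nabla u=\nabla v+\mathbb QY+H$ into the integral. The first term is bounded by \eqref{eq.CLMS}, the second by \eqref{eq.bad}, and the third by Poincar\'e's inequality $\|g\|_{L^2}\le Cr\|\nabla g\|_{L^2}$.
\end{proof}

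\subsection{The closure theorem}

\begin{theorem}\label{thm.closure}
Let $m\ge1$, and let $u_k$ be stationary with force $f_k$. If $u_k\wto u$ in $H^1$ and $f_k\wto f$ in $L^2$, then $(u,f)$ satisfies \eqref{eq.outer}. In particular $\cT(u_k)[\varphi]\to\cT(u)[\varphi]$ for every $\varphi\in H^1\cap L^\infty$.
\end{theorem}

\begin{proof}
If $m=1$, then $u_k''$ is bounded in $L^1$. So $u_k\to u$ strongly in $H^1$, and the result is clear.

Let $m\ge2$. By a partition of unity and density, it suffices to show that the distribution $\nu:=\nu_{u,f}$ of \eqref{eq.L1} vanishes on $B$. We may assume that $u_k\to u$ a.e.\ and that $(|\nabla u_k|^2+|f_k|^2)\,dx$ converges weakly-$*$ to a finite measure $\fm$ on $B$.

\emph{Step 1: change of frame.} We use the antisymmetric structure of \cite{Ri} and the minimizing gauge of \cite{Sch}. Write $\Pi=\Pi(u)$ and $\omega_j:=\Pi\,\partial_j\Pi-\partial_j\Pi\,\Pi$. The matrix $\omega_j$ is antisymmetric. Since $\Pi\,\partial_j\Pi\,\Pi=0$, we have $\omega_j\partial_iu=-\partial_j\Pi\,\partial_iu$. For $Q\in H^1(B_r;O(d))$ put
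\[
W_j:=Q^T\partial_jQ+Q^T\omega_jQ,\qquad F^i:=G^{ij}W_j .
\]
Expanding \eqref{eq.L1}, we obtain for $\psi\in H^1_0\cap L^\infty(B_r)$
\begin{equation}\label{eq.gauge}
\nu_{u,f}(Q\psi)=\int G^{ij}Q^T\partial_iu\cdot\partial_j\psi+Q^Tf\cdot\psi-\int F^iQ^T\partial_iu\cdot\psi .
\end{equation}
For the map $u_k$, choose $Q_k$ minimizing $\int_{B_r}G^{ij}W_i:W_j$; it exists by the direct method. Comparison with $Q=I$ gives
\[
\|F_k\|_{L^2(B_r)}+\|\nabla Q_k\|_{L^2(B_r)}\le C\|\nabla u_k\|_{L^2(B_r)}.
\]
The variations $Q_ke^{s\chi}$, with $\chi$ antisymmetric and smooth on $\overline{B_r}$, give $\int_{B_r}F_k^j:\partial_j\chi=0$. So each entry of $F_k$, extended by zero, is a divergence free field on $\R^m$.

Along a subsequence, which may depend on the ball, $Q_k\to Q$ weakly in $H^1$ and a.e. Then $F_k\wto F$ in $L^2$, where $F$ is the field associated with $(u,Q)$.

\emph{Step 2: estimate of the defect.} Let $\varphi\in C_c^\infty(B_r)$ and $\psi:=Q^T\varphi$. For $(u_k,f_k,Q_k)$, the left side of \eqref{eq.gauge} vanishes and the first integral passes to the limit. Hence
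\[
\nu(\varphi)=\lim_k\Big(\int F_k^iQ^T\partial_iu_k\cdot\psi-\int F^iQ^T\partial_iu\cdot\psi+\int F_k^i(Q_k-Q)^T\partial_iu_k\cdot\psi\Big).
\]
In components, the first integral is a sum of terms $\int gF_k\cdot\nabla u_k=-\int u_kF_k\cdot\nabla g$, with a fixed $g\in H^1_0\cap L^\infty$. Since $u_k\nabla g\to u\nabla g$ in $L^2$, it converges to the second integral.

The third integral is a sum of terms $\int g_kF_k\cdot\nabla u_k$, where $g_k$ is the product of an entry of $Q_k-Q$ and a component of $\psi$. Since $(Q_k-Q)\nabla\psi\to0$ in $L^2$, we have
\[
\|g_k\|_\infty\le2\|\varphi\|_\infty,\qquad\limsup_k\|\nabla g_k\|_{L^2}\le C\|\varphi\|_\infty\,\fm(B_{7r})^{1/2}.
\]
We apply Lemma \ref{lem.tri}. It shows that $\nu$ is a Radon measure on $B$, and that for small $r$
\begin{equation}\label{eq.defect}
|\nu|(B_r(x))\le C\Big(r+\big(r^{2-m}\fm(B_{7r}(x))\big)^{1/2}\Big)\,\fm(B_{7r}(x)).
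\end{equation}

\emph{Step 3: $\nu$ is concentrated on a set of zero capacity.} By Besicovitch's differentiation theorem, $|\nu|$-a.e.\ point $x$ satisfies
\[
\limsup_{r\to0}\frac{\fm(B_r(x))}{|\nu|(B_r(x))}<\infty,\qquad\liminf_{r\to0}r^{-m}|\nu|(B_r(x))>0 .
\]
The second property gives radii $r_l\to0$ with $|\nu|(B_{7r_l}(x))\le7^{m+1}|\nu|(B_{r_l}(x))$. So $\fm(B_{7r_l}(x))/|\nu|(B_{r_l}(x))$ is bounded. By \eqref{eq.defect}, $x$ belongs to one of the sets
\[
\Sigma_j:=\{x\in B:\ \limsup_{r\to0}r^{2-m}\fm(B_r(x))>1/j\}.
\]
By Vitali's lemma, $\cH^{m-2}(\Sigma_j)<\infty$. Sets of finite $\cH^{m-2}$ measure have zero $H^1$ capacity; see \cite[\S4.7]{EG}, and note that for $m=2$ they are finite sets.

Let $K\subset\Sigma_j$ be compact. There are $\eta_l\in C_c^\infty(B;[0,1])$, equal to $1$ on $K$ and with supports shrinking to $K$, such that $\eta_l\to0$ in $H^1$. For smooth $\varphi$, $\nu(\eta_l\varphi)$ tends to $\int_K\varphi\cdot d\nu$. It also tends to zero, because by its definition $\nu$ is the sum of an $L^1$ function and the divergence of an $L^2$ field. Hence $|\nu|(\Sigma_j)=0$ for all $j$, and $\nu=0$.
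\end{proof}

\section{Convergence when $\e$ goes to zero}\label{sec.conv}

\subsection{Convergence of the density of bonds}

\begin{lemma}\label{lem.rhocv}
One has $\rho_\e\to\rho_0$ in $L^1(\Omega\times\R_+\times(0,T))$. Under Assumptions \ref{h.lip}, moreover,
\begin{equation}\label{eq.rhoerr}
|\rho_\e-\rho_0|\le C(\e+\delta_\e)e^{-\gamma a}+\lambda_\e(a,t),\qquad\text{where}\quad\int_0^\infty(1+a)\lambda_\e\,da\le Ce^{-\gamma t/\e}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta,\beta$ be rates that satisfy the same bounds and are Lipschitz in $t$. Let $\rho$ be their profile \eqref{eq.rho0}, so that $|\dt\rho|\le C(1+a)e^{-\zmin a}$. The difference $\sigma:=\rho_\e-\rho$ solves
\[
(\e\dt+\partial_a+\zeta_\e)\sigma=R_1,\qquad\sigma|_{a=0}=-\beta_\e\int\sigma\,da+R_2,
\]
with $R_1:=-\e\dt\rho-(\zeta_\e-\zeta)\rho$ and $|R_2|\le|\beta_\e-\beta|$. We use the Lyapunov functional of \cite{MO1}, namely $H:=\int|\sigma|\,da+|\int\sigma\,da|$. Add the equations for its two terms. The contributions of $\beta_\e$ cancel, and $|\sigma|+\sigma\,{\rm sign}\int\sigma\,da\ge0$. This gives
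\begin{equation}\label{eq.H}
\e\dt H+\zmin H\le2\int|R_1|\,da+2|R_2| .
\end{equation}

For the first claim, let $\zeta,\beta$ be mollifications of $\zeta_0,\beta_0$ in time. Integrate \eqref{eq.H} in $(x,t)$, let $\e\to0$, and then remove the mollification.

For the second claim, take $(\zeta,\beta)=(\zeta_0,\beta_0)$. By \eqref{eq.H}, $|\sigma(x,0,t)|\le C(\e+\delta_\e+e^{-\zmin t/\e})$. Integrating along characteristics, we get for $a<t/\e$
\[
|\sigma|\le C(\e+\delta_\e)(1+a)^2e^{-\zmin a}+Ce^{-\zmin t/\e}.
\]
For $a>t/\e$ we have $|\sigma|\le\bar\rho(a-t/\e)e^{-\zmin t/\e}+Ce^{-\zmin a}$. These two bounds give \eqref{eq.rhoerr}.
\end{proof}

\subsection{Convergence of $z_\e$}

\begin{theorem}\label{thm.main}
Let $m\ge1$ and $N$ be arbitrary, and let Assumptions \ref{h.rates}--\ref{h.past} hold. Take any solutions $z_\e$ of \eqref{eq.min} along a sequence $\e\to0$. Then there is a subsequence such that, for all $T$,
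\[
\sup_{0\le t\le T}\|z_\e(t)-z_0(t)\|\to0,\qquad\cL z_\e\wto\mu_{1,0}\dt z_0\quad\text{in }L^2(\Omega\times(0,T)).
\]
The limit $z_0$ is a global weak solution of \eqref{eq.flow}, and for every $t\ge0$
\begin{equation}\label{eq.ineq}
E(z_0(t))+\int_0^t\int_\Omega\mu_{1,0}|\dt z_0|^2\le E(z_I).
\end{equation}
\end{theorem}

\begin{proof}
Proposition \ref{prop.time} and Ascoli's theorem give the uniform convergence in $L^2(\Omega)$. The limit is $N$-valued, belongs to $L^\infty_tH^1_x\cap H^1_tL^2_x$, and satisfies $z_0(0)=z_I$.

The elongation $U_\e$ tends to $a\,\dt z_0$ in the sense of distributions. By \eqref{eq.U}, it does so weakly in $L^2$ on bounded sets. By Lemma \ref{lem.rhocv}, $\sqrt{\rho_\e}$ and $\sqrt{\zeta_\e\rho_\e}$ converge strongly in $L^2(\Omega\times\R_+\times(0,T))$. With the bound \eqref{eq.energy}, we obtain in that space
\[
\sqrt{\rho_\e}\,U_\e\wto\sqrt{\rho_0}\,a\,\dt z_0,\qquad\sqrt{\zeta_\e\rho_\e}\,U_\e\wto\sqrt{\zeta_0\rho_0}\,a\,\dt z_0 .
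\]
Since $|\cL z_\e|^2\le\int\rho_\e|U_\e|^2da$, the delay term is bounded in $L^2(\Omega\times(0,T))$. Testing the first limit against $\sqrt{\rho_\e}\,\psi(x,t)$, with $\psi$ bounded, identifies its weak limit. The second limit gives \eqref{eq.ineq} by lower semicontinuity in \eqref{eq.energy}, because $\int a^2\zeta_0\rho_0\,da=-\int a^2\partial_a\rho_0\,da=2\mu_{1,0}$.

It remains to pass to the limit in the equation. We argue slice by slice, an idea familiar from nonconvex gradient flows \cite{RS}. Fix $\varphi\in C^1(\overline\Omega)$ and set $g_\e(t):=\cT(z_\e(t))[\varphi]$ for $\e\ge0$. These functions are uniformly bounded. For every $t$ and $K$, Theorem \ref{thm.closure} gives
\[
(g_\e(t)-g_0(t))\,\mathbf 1_{\{\|\cL z_\e(t)\|\le K\}}\to0 .
\]
The set of times in $(0,T)$ where $\|\cL z_\e(t)\|>K$ has measure at most $C/K^2$. Hence $g_\e\to g_0$ in $L^1(0,T)$.

On the other hand, $g_\e=-\int_\Omega\Pi(z_\e)\cL z_\e\cdot\varphi$ converges weakly to $-\int_\Omega\mu_{1,0}\dt z_0\cdot\varphi$, since $\dt z_0$ is tangent to $N$. So the weak formulation holds for a.e.\ $t$ and for all $\varphi$ in a countable dense subset of $C^1(\overline\Omega)$. By approximation it holds for all $\varphi\in H^1\cap L^\infty$.
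\end{proof}

\begin{corollary}
Let $u^0=z_I$, and let $u^n$ be any minimizer of $E(w)+\frac1{2h}\|w-u^{n-1}\|^2$ on $\cA$. For any $m$ and $N$, the piecewise constant interpolants converge, along a subsequence $h\to0$, to a global weak solution of \eqref{eq.flow} with $\mu_{1,0}=1$.
\end{corollary}

\begin{proof}
Comparison with $u^{n-1}$ gives $E(u^n)+\frac1{2h}\sum_{k\le n}\|u^k-u^{k-1}\|^2\le E(z_I)$. This yields uniform convergence in $L^2(\Omega)$, and weak $L^2$ convergence of the difference quotients to the time derivative. Each $u^n$ is stationary with force $\Pi(u^n)(u^n-u^{n-1})/h$. So the last two paragraphs of the previous proof apply.
\end{proof}

\section{Error estimates}\label{sec.rate}

In this section Assumptions \ref{h.lip} hold, and $e:=z_\e-z_0$.

\subsection{One dimension and data of finite energy}

\begin{theorem}\label{thm.1d}
Let $m=1$. The weak solution $z_0$ is unique, and so is $z_\e$ for small $\e$. Moreover
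\[
\sup_{0\le t\le T}\|e(t)\|+\|\partial_xe\|_{L^2(\Omega\times(0,T))}+\sup_{0\le t\le T}\|e(t)\|_\infty^2\le C(\sqrt\e+\delta_\e).
\]
The constant depends on $z_p$ only through bounds on $E(z_I)$ and on its Lipschitz constant.
\end{theorem}

\begin{proof}
Let $z_0$ be given by Theorem \ref{thm.main}. By \eqref{eq.n} and \eqref{eq.energy}, $\bn_\e$ is bounded in $L^\infty_tL^1_x$, as observed in \cite{Mi} for the sphere. So is $A(z_0,\partial_xz_0)$. Both are normal fields. Testing the difference of the equations with $e$ and using \eqref{eq.geom}, we get
\begin{equation}\label{eq.1d}
\int_\Omega(\cL z_\e-\mu_{1,0}\dt z_0)\cdot e+\|\partial_xe\|^2\le C\|e\|_\infty^2\le\tfrac12\|\partial_xe\|^2+C\|e\|^2 .
\end{equation}
We now write the delay term as a time derivative, up to a small remainder. Set
\[
\Psi:=\frac1{\mu_{1,0}}\int_a^\infty\rho_0(x,s,t)\,ds,\qquad\hat z:=\int_0^\infty\Psi\,z_\e(t-\e a)\,da .
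\]
A similar average appears as an invariant in \cite{MS}. We have $\int\Psi\,da=1$ and $|\Psi|+|\dt\Psi|\le Ce^{-\gamma a}$, and
\[
z_\e-\hat z=\e\int\Psi U_\e\,da,\qquad
\dt\hat z=\frac1{\mu_{1,0}}\int\rho_0U_\e\,da-\e\int\dt\Psi\,U_\e\,da .
\]
By \eqref{eq.U},
\[
\|\dt\hat z\|_{L^2_{x,t}}\le C,\qquad\|z_\e-\hat z\|_{L^2_{x,t}}\le C\e,\qquad\sup_t\|z_\e-\hat z\|\le C\sqrt\e .
\]
The remainder is
\[
R:=\cL z_\e-\mu_{1,0}\dt\hat z=\int(\rho_\e-\rho_0)U_\e\,da+\e\mu_{1,0}\int\dt\Psi\,U_\e\,da .
\]
We use \eqref{eq.rhoerr}. The second bound in \eqref{eq.U} handles the term $\lambda_\e$, and the first bound handles the other terms. This gives
\[
\int_0^T\|R\|\,dt\le C(\e+\delta_\e)+C\e^{-1/2}\int_0^Te^{-\gamma t/\e}dt\le C(\sqrt\e+\delta_\e).
\]
With $\hat e:=\hat z-z_0$, inequality \eqref{eq.1d} becomes
\[
\frac12\frac d{dt}\int_\Omega\mu_{1,0}|\hat e|^2+\frac12\|\partial_xe\|^2\le C\big(\|\hat e\|^2+\e\big)+C\|\dt\hat e\|\,\|z_\e-\hat z\|+\|R\|\big(\|\hat e\|+C\sqrt\e\big).
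\]
The middle term on the right has integral $O(\e)$, and $\|\hat e(0)\|\le C\e$. Gronwall's lemma gives the first two bounds. The third follows from $\|e\|_\infty^2\le C\|e\|\,\|e\|_{H^1}$.

The analogue of \eqref{eq.1d} for two weak solutions gives the uniqueness of $z_0$, by Gronwall's lemma. For the difference $w$ of two solutions of \eqref{eq.min}, it gives $(c-C\e)\|w\|\le\|\cM w\|\le C\e^{-1}\int_0^t\|w\|$. So $w=0$ when $\e$ is small.
\end{proof}

\subsection{Any dimension, up to the first singular time}

Minimizers could a priori develop singularities far below the scale of the smooth flow. The next lemma rules this out.

\begin{lemma}\label{lem.reg}
Let $v\in\cA$ satisfy $\partial_\nu v=0$ and $\|\nabla v\|_\infty+\|\Delta v\|_\infty\le K$. Let $\mu$ be measurable with $c\le\mu\le1$, and let $\|y-v\|_\infty\le\theta$. If $\theta+\e$ is small enough, depending on $K,c,\Omega,N$, then
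\[
\mathcal J(w):=E(w)+\frac1{2\e}\int_\Omega\mu|w-y|^2
\]
has a unique minimizer $u$ in $\cA$, and $\|u-v\|_\infty\le C(\theta+\e)$. The minimizers associated with two such data $y_1,y_2$ satisfy $\|u_1-u_2\|\le C\|y_1-y_2\|$.
\end{lemma}

\begin{proof}
Put $\|w\|_*:=\|w\|_\infty+\sqrt\e\|\nabla w\|_\infty$. The solution of $\mu w-\e\Delta w=g$, $\partial_\nu w=0$, satisfies $\|w\|_*\le C\|g\|_\infty$. This follows from the maximum principle and from local $W^{2,p}$ estimates at scale $\sqrt\e$. The map $g\mapsto w$ is compact from $L^\infty$ to $C^1(\overline\Omega)$.

Following the classical device of \cite{ES}, we first solve an unconstrained problem:
\begin{equation}\label{eq.ext}
\e\Delta u=\e A(u,\nabla u)+\mu\big[DP(u)(u-y)+u-P(u)\big],\qquad\partial_\nu u=0 .
\end{equation}
For $w=u-v$, this reads
\[
\mu w-\e\Delta w=\e\Delta v-\e A(u,\nabla u)-\mu DP(u)(v-y)-\mu\big[P(v)-P(u)-DP(u)(v-u)\big].
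\]
The right-hand side is bounded by $C(\theta+\e+\|w\|_*^2)$. Schauder's fixed point theorem gives a solution with $\|w\|_*\le C(\theta+\e)$, and it lies in $W^{2,p}$ for all finite $p$.

Let $n:=u-P(u)$. By \eqref{eq.ext}, $\e\Delta n-\mu n$ lies in the range of $DP(u)$, which is orthogonal to $n$. Thus $\e\,n\cdot\Delta n=\mu|n|^2$ and $\partial_\nu n=0$, so $n=0$. Hence $u\in\cA$.

It follows that $\bn:=-\Delta u+\mu(u-y)/\e$ is normal to $N$, with $\e\|\bn\|_\infty\le C(\theta+\e)$. For every $u'\in\cA$, \eqref{eq.geom} then gives
\[
\mathcal J(u')-\mathcal J(u)=E(u'-u)+\int_\Omega\frac{\mu}{2\e}|u'-u|^2+\bn\cdot(u'-u)\ge\frac c{4\e}\|u'-u\|^2 .
\]
So $u$ is the unique minimizer. Adding the inequalities for $y_1$ and $y_2$ gives the last claim.
\end{proof}

\begin{theorem}\label{thm.smooth}
Let $m\ge1$, and let $z_p$ be Lipschitz with values in $L^\infty(\Omega)$. Let $z_0$ be a weak solution on $[0,T]$ with $\nabla z_0\in L^\infty$ and $\dt z_0\in C([0,T];L^\infty(\Omega))$. Then $z_\e$ is unique on $[0,T]$ for small $\e$, and $z_\e\to z_0$ uniformly. If in addition $\dt z_0:[0,T]\to L^\infty(\Omega)$ has bounded variation, then
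\[
\sup_{0\le t\le T}\|z_\e(t)-z_0(t)\|_\infty\le C(\e+\delta_\e).
\]
\end{theorem}

In particular, for smooth and compatible data, the estimate holds for every $T$ smaller than the first singular time of the flow.

\begin{proof}
Extend $z_0$ by $z_p$ for $t<0$. Then $e=0$ for $t<0$, and $z_0$ is Lipschitz in time with values in $L^\infty$. By elliptic regularity and continuity, \eqref{eq.flow} holds at every $t\in[0,T]$, with $\Delta z_0$ bounded. By Lemma \ref{lem.rho}, we can fix $a_0>0$ with $\int_0^{a_0}\rho_\e\,da\le\mu_\e/2$. Let $t_n:=na_0\e$.

\emph{Step 1: consistency.} Let $R:=\cL z_0-\mu_{1,0}\dt z_0$, that is,
\[
R=\int(\rho_\e-\rho_0)\frac{z_0(t)-z_0(t-\e a)}\e\,da+\int\rho_0\Big(\frac{z_0(t)-z_0(t-\e a)}\e-a\,\dt z_0(t)\Big)da .
\]
Let $r_n$ be the supremum of $\|R(t)\|_\infty$ over $[t_n,t_{n+1})\cap[0,T]$. Let $o_n(a)$ be the oscillation in $L^\infty$ of $\dt z_0$ over $[t_n-\e a,t_{n+1}]\cap[0,T]$. By \eqref{eq.rhoerr},
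\[
r_n\le C(\e+\delta_\e+e^{-\gamma a_0n})+C\int_0^\infty e^{-\gamma a}o_n(a)\,da .
\]
Hence $\kappa_\e:=\e\sum_{t_n\le T}r_n$ tends to zero, by uniform continuity of $\dt z_0$. In the case of bounded variation, $\sum_no_n(a)\le C(1+a)$, and so $\kappa_\e\le C(\e+\delta_\e)$.

\emph{Step 2: a differential inequality.} The function $\|\cM e(t)\|_\infty$ is continuous and vanishes at $t=0$. Fix a small $\theta_0>0$, and let $t^*\le T$ be maximal such that $\|\cM e\|_\infty\le\theta_0$ on $[0,t^*]$.

Up to a constant, $\cE_t$ is the functional $\mathcal J$ with $\mu=\mu_\e$ and $y=\cM z_\e/\mu_\e$. For $t\le t^*$ we have $\|y-z_0(t)\|_\infty\le C(\theta_0+\e)$. So Lemma \ref{lem.reg} gives $\|e(t)\|_\infty\le C(\theta_0+\e)$. Put
\[
p:=\tfrac12|e|^2,\qquad\mathcal Q:=|\nabla e|^2+\frac1{2\e}\int_0^\infty\rho_\e|e(t)-e(t-\e a)|^2da .
\]
Then $e\cdot(\cL e-\Delta e)=\cL p-\Delta p+\mathcal Q$. By \eqref{eq.EL}, $\cL e-\Delta e=\bn_\e+A(z_0,\nabla z_0)-R$. Since $|z_0(t)-z_0(t-\e a)|^2\le C\e a$, inequality \eqref{eq.n} gives $|\bn_\e|\le C(1+\mathcal Q)$. By \eqref{eq.geom},
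\[
\cL p-\Delta p+\mathcal Q\le C|e|^2(1+\mathcal Q)+|R||e| .
\]
For small $\theta_0$ and $\e$, the term $C|e|^2\mathcal Q$ is absorbed. Thus on $[0,t^*]$, weakly and with Neumann condition,
\begin{equation}\label{eq.p}
\mu_\e p-\e\Delta p\le\cM p+C\e(|e|^2+|R||e|).
\end{equation}

\emph{Step 3: iteration.} Let $M_n:=\sup\{\|e(t)\|_\infty:t<t_{n+1},\ t\le t^*\}$, so that $M_{-1}=0$. At a time $t\in[t_n,t_{n+1})$ with $t\le t^*$, at least half of the bonds were created before $t_n$. Therefore $2\cM p\le\frac12\mu_\e(M_n^2+M_{n-1}^2)$. The maximum principle in \eqref{eq.p} gives
\[
M_n^2\le\tfrac12M_n^2+\tfrac12M_{n-1}^2+C\e(M_n^2+r_nM_n).
\]
Since $M_{n-1}\le M_n$, we deduce $M_n\le M_{n-1}+C\e(M_n+r_n)$. The discrete Gronwall lemma gives $M_n\le C\kappa_\e$ whenever $t_n\le T$.

In particular $\|\cM e(t^*)\|_\infty\le C\kappa_\e<\theta_0$ for small $\e$, and so $t^*=T$. This proves the error bounds. Finally, by Lemma \ref{lem.reg}, the difference $w$ of two solutions satisfies $\|w(t)\|\le C\|\cM w(t)\|\le C\e^{-1}\int_0^t\|w\|$. Hence $w=0$.
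\end{proof}

\subsection{Optimality}

From now on we take
\begin{equation}\label{eq.exp}
\beta_\e=\zeta_\e=1,\qquad\rho_I=\tfrac12e^{-a}.
\end{equation}
Then $\rho_\e=\rho_0=\frac12e^{-a}$ and $\delta_\e=0$.

\begin{proposition}\label{prop.sharp}
Assume \eqref{eq.exp}, $\dim N\ge1$ and $z_p\equiv z_I$. Put $d_\e:=\|z_\e(0)-z_I\|$.
\begin{enumerate}
\item[(i)] If $\cT(z_I)\ne0$, then $\liminf d_\e/\e>0$.
\item[(ii)] On $\Omega=(0,\pi)$, for each small $\e$ there is $z_I$ with $E(z_I)\le C$ and $d_\e\ge c\sqrt\e$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $z_\e(0)$ is stationary with a force of norm at most $d_\e/\e$. So (i) follows from Theorem \ref{thm.closure}.

For (ii), let $\Gamma$ be a smooth unit speed curve in $N$, let $k:=\lceil\e^{-1/2}\rceil$, and take $z_I:=\Gamma(k^{-1}\cos kx)$. Then $E(z_I)\le C$ and $|\int z_I\cos kx|\ge c/k$. Testing \eqref{eq.outer} with $\cos kx$ gives $k^2|\int z_\e(0)\cos kx|\le C(1+d_\e/\e)$. Hence $ck\le C(1+d_\e/\e)$.
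\end{proof}

The order $\e$ is not only an initial effect. Suppose that $N\subset\R^2$ contains the segment $[-1,1]\times\{0\}$, and that $z_p\equiv(\cos x,0)$ on $(0,\pi)$. The unconstrained minimizer then stays in $N$, and
\[
z_\e=\frac{e^{-2t/(1+2\e)}}{1+2\e}(\cos x,0)=\big(1+2\e(2t-1)+O(\e^2)\big)z_0 .
\]

\section{The whole family need not converge}\label{sec.counter}

The example is built on the equator map. Its instability \cite{JK}, and the non-uniqueness of the flows issued from it \cite{GGM}, are known. What has to be shown is that the delayed problem selects different flows along different sequences.

\begin{theorem}\label{thm.counter}
Let $\Omega$ be the unit ball of $\R^3$, let $N=\mathbb S^3$, and assume \eqref{eq.exp}. Take the past
\[
z_p(x,t):=\Big(\sqrt{1-\alpha(t)^2}\,\frac x{|x|},\ \alpha(t)\Big),\qquad\alpha(t):=\frac{|t|\cos\log|t|}{2(1+|t|)},\quad\alpha(0):=0 .
\]
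Then Assumptions \ref{h.rates}--\ref{h.lip} hold. There is $t_1>0$ such that, for any choice of solutions and any $t\in(0,t_1]$, $z_\e(t)$ has no limit in $L^2(\Omega)$ as $\e\to0$.
\end{theorem}

\begin{proof}
The assumptions hold because $\alpha$ is Lipschitz, $|\alpha|\le\frac12$ and $x/|x|\in H^1(\Omega)$. Write $z=z_\e$ and $Y:=2\cM z$, and let $\phi$ and $\Phi$ be their fourth components. Then $\e\dt Y=z-Y$, and $\cE_t(w)=E(w)-\frac1{2\e}\int w\cdot Y$ up to a constant. Moreover
\[
\Phi(0)=\frac\e2\,{\rm Re}\big(e^{i\log\e}\,\Gamma(2+i)\big)+O(\e^2),
\]
where $\Gamma$ is now Euler's function. Since $\Gamma(2+i)\ne0$, there are two sequences $\e_k^\pm\to0$ along which $\pm\Phi(0)\ge c\e$. We treat $\e=\e_k^+$; the other case is symmetric.

\emph{Step 1: positivity.} As long as ${\rm ess\,inf}\,\Phi(t)>0$, we have $\phi(t)\ge0$. Otherwise, replacing $\phi$ by $|\phi|$ would lower $\cE_t$. The equation for $Y$ and a continuity argument then give $\phi\ge0$ and $\Phi(t)\ge\Phi(0)e^{-t/\e}$ for all $t\ge0$.

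\emph{Step 2: uniqueness and symmetry.} Equation \eqref{eq.EL} reads $-\Delta z+\Lambda z=Y/(2\e)$, with $\Lambda:=z\cdot Y/(2\e)-|\nabla z|^2\in L^1$. For $w\in\cA$ and $v:=w-z(t)$, we have $z\cdot v=-|v|^2/2$. Hence
\[
\cE_t(w)-\cE_t(z(t))=\frac12\int|\nabla v|^2+\Lambda|v|^2 .
\]
Let $\kappa>0$. Testing the fourth equation with $1/(\phi+\kappa)$ shows that $\int\Phi/(\phi+\kappa)$ is bounded as $\kappa\to0$. So $\phi>0$ a.e. Next test it with $|v|^2/(\phi+\kappa)$, use $\nabla\phi\cdot\nabla\frac{|v|^2}{\phi+\kappa}\le|\nabla v|^2$, and let $\kappa\to0$. Since $\phi\le1$, we obtain
\[
\cE_t(w)-\cE_t(z(t))\ge\frac{\Phi(0)e^{-t/\e}}{4\e}\|v\|^2 .
\]
Adding these inequalities for two solutions gives
\[
\Phi(0)e^{-t/\e}\|z_1-z_2\|\le\|Y_1-Y_2\|\le\e^{-1}\int_0^t\|z_1-z_2\| .
\]
So the solution is unique, and it is therefore $O(3)$-equivariant. With $r=|x|$, its first three components are a radial multiple of $x/r$, and $|\nabla z|^2\ge2(1-\phi^2)/r^2$. Since $z\cdot\cL z\ge0$, equation \eqref{eq.EL} gives, weakly,
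\begin{equation}\label{eq.super}
\cL\phi-\Delta\phi\ge\frac2{r^2}(1-\phi^2)\phi .
\end{equation}

\emph{Step 3: a subsolution.} The function $\chi(s):=e^{-s/2}\cos^2(s/2)\mathbf 1_{\{|s|<\pi\}}$ is $C^{1,1}$. On $(-\pi,\pi)$ it satisfies $\chi''+\chi'+\frac54\chi=\frac12e^{-s/2}$. Set
\[
\psi(x,t):=\ell(t)^6\chi\big(\log(r/\ell(t))\big),\qquad\ell(t)^2:=\sqrt\e+c_1\max(t,0).
\]
On $\{\psi>0\}$ we have $\Delta\psi+\frac5{4r^2}\psi\ge c\,\ell^4$. Moreover $|\dt\psi|\le Cc_1\ell^4$ and $\ell$ is nondecreasing, so $\cL\psi\le Cc_1\ell^4$. We fix $c_1$ so small that
\begin{equation}\label{eq.sub}
\cL\psi-\Delta\psi\le\frac5{4r^2}\psi\qquad\text{on }\{\psi>0\}.
\end{equation}
We then fix $t_1$ such that, for $t\le t_1$ and small $\e$, $\psi(t)$ has compact support in $\Omega$ and $\psi^2\le\frac38$.

Let $w:=(\psi-\phi)_+$. On $\{w>0\}$ we have $2(1-\phi^2)\ge\frac54$ and $r^{-2}\le C\e^{-1/2}$. Since $\psi(0)\le C\e^{3/2}\le\Phi(0)$, we also have $2\cM(\psi-\phi)(t)\le\e^{-1}\int_0^tw$. Subtract \eqref{eq.super} from \eqref{eq.sub} and test with $w$. This gives
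\[
\Big(\frac1{2\e}-\frac C{\sqrt\e}\Big)\|w(t)\|\le\frac1{2\e^2}\int_0^t\|w\| .
\]
So $w=0$ on $[0,t_1]$ for small $\e$.

Consequently, for $0<t\le t_1$, any limit of $\phi(t)$ along $\e_k^+$ is at least $(c_1t)^3\chi(\log(r/\sqrt{c_1t}))$. This function is nonnegative and not identically zero. Any limit along $\e_k^-$ is at most its opposite, and the theorem follows.
\end{proof}

\end{document}
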